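\documentclass[11pt]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{On Chords of Longest Cycles in Graphs of\\ Large Minimum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{chord} of a cycle is an edge that joins two non-consecutive vertices of the cycle. Thomassen conjectured in 1976 that every longest cycle of a 3-connected graph has a chord. This is known for cubic graphs, for several classes of embedded graphs, and for graphs on $n$ vertices whose minimum degree is at least a constant times $\sqrt n$.

We show that every longest cycle of a 2-connected graph has a chord whenever the minimum degree $\delta$ and the maximum degree $\Delta$ satisfy $\delta\ge c\log\Delta$, where $c$ is an absolute constant. This settles the conjecture for all regular graphs of sufficiently large degree, and lowers the degree bound for general graphs from order $\sqrt n$ to order $\log n$.
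\end{abstract}

\section{Introduction}
A \emph{chord} of a cycle $C$ is an edge outside $E(C)$ that has both ends on $C$. Thomassen's chord conjecture (see~\cite{Thomassen1997}) says that every longest cycle of a 3-connected graph has a chord. Zhang~\cite{Zhang1987} proved it for planar graphs that are cubic or have minimum degree at least four. Later it was verified for 4-connected locally planar graphs~\cite{Kawarabayashi2007} and for graphs without a $K_{3,3}$-minor~\cite{Birmele2008}. Thomassen~\cite{Thomassen1997} proved it for all cubic graphs, and showed in~\cite{Thomassen2018} that 2-connectivity suffices for these. He also showed there that \emph{some} longest cycle has a chord if the graph is 3-connected and has minimum degree at least four.

Much less is known about the effect of large degrees on \emph{every} longest cycle. Harvey~\cite{Harvey2017} proved that a minimum degree of order $\sqrt n$ forces a chord in graphs on $n$ vertices, and conjectured that minimum degree three does so in 2-connected graphs. We know of no smaller order of magnitude for general 3-connected graphs, and of no degree $r\ge4$ for which the chord conjecture has been proved for all $r$-regular graphs.

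Our result is the following.

\begin{theorem}\label{thm:main}
There is a constant $c$ with the following property. Let $G$ be a 2-connected graph with maximum degree $\Delta$ and minimum degree $\delta\ge c\log\Delta$. Then every longest cycle of $G$ has a chord. In fact, one of its vertices is incident with more than $\delta-c\log\Delta$ chords.
\end{theorem}

\begin{corollary}
The conjectures of Thomassen and Harvey hold for $r$-regular graphs for all but finitely many $r$. They also hold for all graphs on $n$ vertices with minimum degree at least $c\log n$.
\end{corollary}

We do not prove either conjecture in full; Section~\ref{sec:remarks} explains where the degree condition is needed.

The argument shares some features with the work of Fabrici, Harant, Mohr and Schmidt~\cite{Fabrici2020} on essentially 4-connected planar graphs. They take a longest cycle among those that leave only single vertices outside. They discard its chords, observe that none of its edges is extendable, and combine reroutings through the outside vertices with a discharging argument. We also reroute a longest cycle, treating certain components outside the cycle as single vertices. Without planarity, the rerouting cannot be found locally. We obtain it from a parity theorem of Cameron and Thomassen~\cite{Cameron2020}. The new cycle may lose vertices of the old one, and a simple discharging step pays for this loss. Two further ingredients are due to Thomassen: auxiliary edges that lead to an independent set, together with the argument of Case~3 below~\cite{Thomassen1997}, and the use of the Local Lemma to find such a set~\cite{Thomassen1998}.

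\section{Preliminaries}
Graphs are finite and simple. Let $C$ be a cycle of a graph $G$. A \emph{$C$-path} is a path with at least one inner vertex whose two ends lie on $C$ and whose inner vertices do not. An edge of $C$ is \emph{extendable} if its ends are joined by a $C$-path. A longest cycle has no extendable edge.

If $T$ is a vertex set of even size in a connected graph, then some edge set has odd degree exactly at the vertices of $T$. To see this, join the vertices of $T$ in pairs by paths and take the symmetric difference. Besides this fact and Hall's theorem, we use the following two results.

\begin{lemma}[Cameron and Thomassen~\cite{Cameron2020}]\label{lem:parity}
Let $e$ be an edge of a graph that has a vertex of odd degree. Then the number of cycles that contain $e$ and all vertices of odd degree is even.
\end{lemma}

\begin{lemma}[Erd\H{o}s and Gallai~\cite{Erdos1959}]\label{lem:EG}
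Let $v$ and $z$ be distinct vertices of a 2-connected graph in which all other vertices have degree at least $k$. Then some path from $v$ to $z$ has length at least $k$.
\end{lemma}

The next lemma is an application of the Local Lemma. Put $b:=4^{15}$ and $\varepsilon:=1/(6b^2)$.

\begin{lemma}\label{lem:hit}
Let $\Lambda$ be a graph of maximum degree at most four. Let $\mathcal Y$ be a finite family of non-empty vertex sets such that every vertex $v$ satisfies
\[
\sum_{Y\in\mathcal Y,\ v\in Y}e^{-\varepsilon|Y|}\le\frac{\varepsilon}{2b}.
\]
Then there is a set $H\subseteq\bigcup\mathcal Y$ that meets every member of $\mathcal Y$ and whose vertices have pairwise distance at least eight in $\Lambda$.
\end{lemma}

\begin{proof}
Every ball of radius 14 has at most $b$ vertices. Mark each vertex independently with probability $1/b$. Call a vertex \emph{selected} if it is marked and no other vertex within distance seven is marked. This happens with probability at least $\frac1b(1-\frac1b)^{b-1}\ge\frac1{3b}$.

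Let $E_Y$ be the event that $Y$ contains no selected vertex. The set $Y$ contains at least $|Y|/b$ vertices of pairwise distance more than 14, and these are selected independently. Hence $\Pr(E_Y)\le x_Y^2$, where $x_Y:=e^{-\varepsilon|Y|}\le\frac12$.

Let $\mathcal N(Y)$ consist of the members of $\mathcal Y$ within distance 14 of $Y$. Then $E_Y$ is mutually independent of the events $E_{Y'}$ with $Y'\notin\mathcal N(Y)$. By assumption, the sum of the $x_{Y'}$ over $\mathcal N(Y)$ is at most $b|Y|\cdot\frac{\varepsilon}{2b}$. As $1-x\ge e^{-2x}$ for $0\le x\le\frac12$, we obtain
\[
x_Y\prod_{Y'\in\mathcal N(Y)}(1-x_{Y'})\ge x_Ye^{-\varepsilon|Y|}\ge\Pr(E_Y).
\]
This is the hypothesis of the general Local Lemma~\cite[Lemma~5.1.1]{Alon2016}, so with positive probability no $E_Y$ occurs. Let $H$ be the set of selected vertices in $\bigcup\mathcal Y$ for such an outcome.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
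Fix an integer $s$ with $e^{-\varepsilon s}\le\varepsilon/(4b)$ and put $m:=10s^3$. Choose $c$ so large that, for every $\Delta\ge2$, the number $d:=c\log\Delta-2$ satisfies
\begin{equation}\label{eq:constants}
\Delta e^{-\varepsilon d/m}\le\frac{\varepsilon}{4b}
\qquad\text{and}\qquad
d-\frac dm-10s^2\ge5.
\end{equation}

Let $C$ be a longest cycle of $G$, and suppose that every vertex of $C$ is incident with at most $\delta-c\log\Delta$ chords. Then every vertex of $C$ has at least $d$ neighbors outside $C$. We will derive a contradiction without using any chord of $C$.

\paragraph{The components outside $C$.}
A component $K$ of $G-V(C)$ is \emph{heavy} if one of its vertices has at least $d/m$ neighbors on $C$. If $K$ is not heavy, we call it \emph{wide} when there is a matching of size $s$ between $K$ and $C$, and \emph{narrow} otherwise. Let $P$ be the set of vertices of $C$ that have a neighbor in a heavy component. For every $v\in P$, fix one such component $K(v)$.

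Every vertex of $V(C)-P$ has at least $d$ neighbors outside $C$, and each of these has fewer than $d/m$ neighbors on $C$. Thus every set $U\subseteq V(C)-P$ has at least $m|U|$ neighbors outside $C$. By Hall's theorem, we can give every $v\in V(C)-P$ a set of $m$ \emph{private} neighbors outside $C$ such that these sets are pairwise disjoint. We say that $v$ \emph{owns} every component that contains one of its private neighbors. The owners of a component can be matched into it, so a narrow component has fewer than $s$ owners.

For every wide component $K$, start with a matching of its owners into $K$ and enlarge it along augmenting paths to a maximum matching between $K$ and $C$. Let $F_K$ be the union of $K$ and this matching. Then $F_K$ is connected, contains all owners of $K$, and contains at least $s$ vertices of $C$. Every $C$-path in $F_K$ has at least two inner vertices.

Now consider the vertices of $V(C)-P$ that own only narrow components. We \emph{assign} each of them to a component that it owns. By Hall's theorem, those that own at least $s$ components can be assigned to pairwise different ones. Each of the others is assigned to a component that contains at least $m/s=10s^2$ of its private neighbors. Thus fewer than $s$ vertices are assigned to any narrow component $K$, and all but at most one of them have at least $10s^2$ neighbors in $K$.

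\begin{lemma}\label{lem:narrow}
For every narrow component $K$, there is a subgraph $F_K$ of $G$, all of whose edges have an end in $K$, such that
\begin{enumerate}
\item[(i)] every vertex assigned to $K$ is joined in $F_K$ to another vertex of $C$, and
\item[(ii)] every $C$-path in $F_K$ has at least four inner vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with the empty graph and treat the assigned vertices $v$ one by one. If one of them has fewer than $10s^2$ neighbors in $K$, it is treated first. If $v$ already lies in $F_K$, we do nothing. Otherwise, we add a path $R_v$ that starts at $v$, has its inner vertices in $K-V(F_K)$, and ends either in $V(C)-\{v\}$ or in $V(F_K)\cap V(K)$. This gives~(i).

At every stage, $F_K-V(C)$ is a forest that is the union of fewer than $s$ paths, and fewer than $2s$ edges of $F_K$ join it to $C$. Call a vertex of this forest \emph{near} if its distance from $V(C)$ in $F_K$ is at most three. A path in a forest contains at most five vertices within distance two of any given vertex. Hence there are fewer than $2s\cdot s\cdot5=10s^2$ near vertices.

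Every $C$-path that is created by adding $R_v$ contains $R_v$. To maintain~(ii), it therefore suffices that $R_v$ has at least four inner vertices, or that it ends at a vertex of $V(F_K)\cap V(K)$ that is not near.

The vertex $v$ has a neighbor $w$ in $K$ that is not near; this also holds for the first vertex, since nothing is near at that time. If $w\in V(F_K)$, let $R_v$ be the edge $vw$. Otherwise, let $L$ be the component of $K-V(F_K)$ that contains $w$. If $L$ has a neighbor in $V(F_K)\cap V(K)$ that is not near, let $R_v$ run through $L$ to this neighbor.

In the remaining case, every neighbor of $L$ is near or lies on $C$. As $K$ is not heavy, $L$ has minimum degree at least $d-d/m-10s^2\ge5$. Add to $G[V(L)\cup\{v\}]$ a new vertex $z$. Join $z$ to $v$ and to all vertices of $L$ that have a neighbor in $G$ outside $V(L)\cup\{v\}$. The resulting graph is 2-connected, because $L$ is connected and $G$ is 2-connected. By Lemma~\ref{lem:EG}, it contains a path from $v$ to $z$ with at least four inner vertices. We obtain $R_v$ by replacing $z$ with a neighbor of its predecessor outside $V(L)\cup\{v\}$.
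\end{proof}

Let $F$ be the union of the vertex set $V(C)$ and the graphs $F_K$ for all wide and narrow components $K$. Call a component of $F$ \emph{long} if it contains no vertex of $P$ and no vertex of a wide component. Let $Q$ be the set of vertices of $C$ that lie in long components. By construction, the following holds.
\begin{enumerate}
\item[(F1)] Every $C$-path in $F$ has at least two inner vertices. If it has an end in $Q$, it has at least four.
\item[(F2)] Every long component contains at least two vertices of $C$.
\end{enumerate}

\paragraph{The vertices that may be lost.}
We next choose a set $A\subseteq V(C)$ that the new cycle will not be required to visit. In every long component with an odd number of vertices on $C$, fix three of these vertices and call them a \emph{triple}. This is possible by~(F2). Let $\Lambda$ be obtained from $C$ by making every triple a triangle. The triples are disjoint, so $\Lambda$ has maximum degree at most four.

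Let the family $\mathcal Y$ consist of the following sets.
\begin{itemize}
\item For every heavy component that occurs as some $K(v)$, the set of its neighbors on $C$. This set has size at least $d/m$.
\item For every component of $F$ that contains a wide component, the set of its vertices on $C$. This set has size at least $s$.
\end{itemize}
No member of $\mathcal Y$ meets $Q$. Every vertex lies in at most $\Delta$ sets of the first kind and in at most one of the second kind. By~\eqref{eq:constants}, Lemma~\ref{lem:hit} applies. It gives a set $H\subseteq V(C)-Q$ that meets all members of $\mathcal Y$ and whose vertices have pairwise distance at least eight in $\Lambda$.

Let $M$ be an inclusion-wise maximal matching among the edges of $C$ that have both ends in $Q$.

\begin{lemma}\label{lem:pick}
One can pick a vertex from every triple such that no picked vertex is adjacent on $C$ to a vertex of $H$, and no edge of $M$ joins two picked vertices.
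\end{lemma}

\begin{proof}
Let every $h\in H$ \emph{block} its two neighbors on $C$. If these lie in a common triple, call this triple \emph{special} and let $t$ be its third vertex. In that case, $h$ also blocks the partner of $t$ in $M$, if there is one.

A vertex blocked by $h$ has distance at most three from $h$ in $\Lambda$. Two vertices of $H$ that block vertices of the same triple would therefore have distance at most seven, which is impossible. It follows that the third vertex of a special triple is not blocked, and that every other triple has at least two unblocked vertices.

From every special triple, we pick the third vertex. Its partner in $M$, if any, is blocked and will not be picked. Partition $Q$ into \emph{cells}, namely the pairs matched by $M$ and the remaining single vertices. Any $k$ non-special triples have at least $2k$ unblocked vertices, and these lie in at least $k$ cells. By Hall's theorem, we can pick unblocked vertices of the non-special triples in pairwise different cells.
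\end{proof}

Let $A$ consist of $H$ and the picked vertices, and put $B:=V(C)-A$. Call an edge of $C$ an \emph{$A$-edge} if both of its ends lie in $A$. Lemma~\ref{lem:pick} and the choice of $H$ give two properties.
\begin{enumerate}
\item[(A1)] Both neighbors on $C$ of every vertex of $H$ lie in $B$.
\item[(A2)] Every $A$-edge $f$ has an end $a$ that lies in an edge $aq\in M$ with $q\in B$. Fix one such edge and denote it by $M(f)$. The map $f\mapsto M(f)$ is injective.
\end{enumerate}
For~(A2), note that both ends of $f$ are picked vertices by~(A1), so they lie in $Q$. We have $f\notin M$, and $f$ meets an edge $aq\in M$ by maximality. The vertex $q$ lies in $Q$ and is not picked, so $q\in B$. Finally, $aq$ determines $f$ as the other edge of $C$ at $a$. In particular, $B\ne\emptyset$.

\paragraph{A second cycle.}
For every heavy component $K$ that occurs as some $K(v)$, fix a vertex $h_K\in H$ that has a neighbor in $K$. For every $v\in P\cap B$, introduce a \emph{virtual edge} between $v$ and $h_{K(v)}$. No virtual edge is parallel to an edge of $C$, since that edge would be extendable. Let $F^+$ be obtained from $F$ by adding all virtual edges. No virtual edge has an end in $Q$.

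Every component of $F^+$ meets $A$ or has an even number of vertices on $C$. Indeed, a component that meets $P$ or contains a wide component meets $H$. Any other component is a long component of $F$, and it contains a picked vertex if it has an odd number of vertices on $C$.

Hence there is a set $J\subseteq E(F^+)$ that has odd degree at every vertex of $B$ and even degree at every vertex outside $C$. In the graph $C\cup J$, all vertices of $B$ have odd degree, and all vertices of odd degree lie on $C$.

Call a cycle of $C\cup F^+$ an \emph{alternative} if it differs from $C$ and contains $B$ and at least one edge of $C$. Lemma~\ref{lem:parity}, applied to $C\cup J$ and any edge of $C$, shows that an alternative exists. Let $D$ be an alternative with as few virtual edges as possible.

We turn $D$ into a cycle $\overline C$ of $G$. All virtual edges that belong to a heavy component $K$ are incident with $h_K$, so $D$ contains at most two of them. If it contains exactly one, we replace this edge with a $C$-path through $K$. If it contains two, say $uh_K$ and $vh_K$, we replace the path $(u,h_K,v)$ with a $C$-path from $u$ to $v$ through $K$. The heavy components are disjoint from each other and from $F$, so the result is a cycle. A replacement of the first kind increases the length, and one of the second kind does not decrease it. Therefore
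\begin{equation}\label{eq:lift}
|V(\overline C)|\ge|V(D)|,
\end{equation}
and the inequality is strict if some vertex of $H$ is incident with exactly one virtual edge of $D$.

\paragraph{Discharging.}
Let $S\subseteq A$ be the set of vertices of $C$ that $D$ misses. Let $p$ be the number of $C$-paths in $D$; they all lie in $F$. Let $\ell$ be the number of $A$-edges that are not in $D$. We claim that
\begin{equation}\label{eq:lost}
|S|\le p+\ell.
\end{equation}
Consider a cyclic sequence of vertices of $A\cup B$. The number of consecutive pairs inside $B$ minus the number of consecutive pairs inside $A$ equals the number of terms in $B$ minus the number of terms in $A$. This difference is $|B|-|A|$ for $C$, and it is $|B|-|A|+|S|$ for the sequence in which $D$ visits vertices of $C$. A virtual edge joins $A$ to $B$, so the second sequence has at most $p$ more pairs inside $B$ than the first. It has at most $\ell$ fewer pairs inside $A$. This proves~\eqref{eq:lost}.

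Let $f$ be an $A$-edge that is not in $D$, and write $M(f)=aq$ as in~(A2). If $a\in V(D)$, then $D$ has an edge outside $E(C)$ at $a$. If $a\notin V(D)$, then $D$ has such an edge at $q$, because $q\in B$. Since $a,q\in Q$, this edge is not virtual. Thus $a$ or $q$ is an end of a $C$-path of $D$. We fix one such $C$-path and call it \emph{responsible} for $f$.

Give every $C$-path of $D$ a weight equal to its number of inner vertices, and apply the following rules.
\begin{description}
\item[Rule R1:] Every $C$-path of $D$ pays weight 1 to the set $S$.
\item[Rule R2:] Every $C$-path of $D$ pays a further weight 1 to $S$ for each $A$-edge for which it is responsible.
\end{description}
The set $S$ receives weight $p+\ell\ge|S|$. A $C$-path without an end in $Q$ pays only by~R1, so it keeps weight at least $2-1=1$ by~(F1). The edges $M(f)$ are pairwise disjoint, so any other $C$-path is responsible for at most two $A$-edges. By~(F1), it keeps weight at least $4-1-2=1$. The $C$-paths of $D$ therefore have at least $|S|+p$ inner vertices in total, which means
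\begin{equation}\label{eq:gain}
|V(D)|\ge|V(C)|+p.
\end{equation}
We distinguish three cases.

\begin{description}
\item[Case 1:] \textit{$p\ge1$.}

By~\eqref{eq:lift} and~\eqref{eq:gain}, $\overline C$ is longer than $C$, a contradiction.

\item[Case 2:] \textit{Some vertex of $H$ is incident with exactly one virtual edge of $D$.}

Then~\eqref{eq:lift} is strict, and~\eqref{eq:gain} shows again that $\overline C$ is longer than $C$.

\item[Case 3:] \textit{$p=0$, and every vertex of $H$ is incident with zero or two virtual edges of $D$.}

Now $D$ consists of edges of $C$ and virtual edges. Let $H'$ be the set of vertices of $H$ that are incident with two virtual edges of $D$. It is not empty, as $D\ne C$. By~(A1), $C-H'$ consists of exactly $|H'|$ paths, some of which may be single vertices, and their ends lie in $B$.

Let $u$ be an end of such a path. Then $u$ lies on $D$, but $D$ contains no edge of $C$ from $u$ to $H'$. Hence $D$ has a virtual edge at $u$, and its other end lies in $H'$. Add one such edge to $C$ for every vertex $u$ of this kind, and call the resulting graph $G'$. Every such $u$ has degree three in $G'$, and $G'-H'=C-H'$.

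Let $e$ be an edge of $C$ at a vertex $h\in H'$. As $C$ is a Hamiltonian cycle of $G'$, Lemma~\ref{lem:parity} gives a cycle $D'\ne C$ of $G'$ that contains $e$ and all ends of the paths of $C-H'$. The graph $D'-H'$ has at most $|H'|$ components and meets each of these $|H'|$ paths. It therefore has exactly one component in each path. This component contains the ends of the path and hence the whole path.

Thus $D'$ contains $B$ and is an alternative. All its virtual edges belong to $D$. Since $e\in E(D')$, it omits at least one of the two virtual edges of $D$ at $h$. This contradicts the choice of $D$.
\end{description}
Every case leads to a contradiction, and Theorem~\ref{thm:main} follows. \hfill$\square$

\section{Remarks}\label{sec:remarks}
The 2-connectivity in Theorem~\ref{thm:main} cannot be dropped. Take a cycle of length $\delta+2$ and identify each of its vertices with a vertex of its own copy of $K_{\delta+1}$. The resulting graph has minimum degree $\delta$ and maximum degree $\delta+2$, and its only longest cycle has no chord.

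The maximum degree enters the proof only once, as a bound on the number of sets of the first kind in $\mathcal Y$ that contain a given vertex. There are at most $|V(C)|$ such sets altogether. Hence Theorem~\ref{thm:main} remains true when $\Delta$ is replaced by the circumference of $G$.

This step is also the reason why we do not obtain an absolute bound on the minimum degree. If sets of bounded size may overlap arbitrarily, there need not be an independent set $H$ that meets them all. Our constant $c$ is very large, and the argument says nothing about regular graphs of small degree, such as 4-regular graphs.

\end{document}
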